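# Triangular structure of free semigroupoid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure theorem of Davidson, Dor-On and Li shows that the analytic part of a free semigroupoid algebra is spanned by wandering vectors. We obtain a spatial model for this part. It always has an orthonormal basis of wandering vectors. Apart from explicit summands induced from unitaries on isolated cycles, it has an orthonormal basis indexed by an interval of $\mathbb Z$ in which all edge operators are strictly lower triangular, with finite rows and columns. The extra summands can be dispensed with for every family exactly when the graph satisfies Condition (K). No universal bound on the bandwidth is possible.

## 1. Introduction

The representations of a Cuntz algebra are too numerous to be listed, and so one looks for models that cover large classes of them. Davidson and Pitts [DP] approached this problem through the free semigroup algebra of a representation, which is the WOT-closed algebra generated by its isometries. Davidson, Katsoulis and Pitts [DKP] split every such algebra into a left ideal of a von Neumann algebra and an analytic corner. Davidson, J. Li and Pitts [DLP] related this corner to absolute continuity. Kennedy [K1, K2] then proved that an absolutely continuous row isometry of length at least two is spanned by wandering vectors.

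Much of this theory was carried over to W\*-correspondences by Muhly and Solel [MS]. Davidson, Dor-On and B. Li [DDL] extended it, including the wandering vectors, to directed graphs. The self-adjoint case was studied further by Dor-On and Linden [DL]. Our subject is the analytic corner.

Let $G=(V,E,r,s)$ be a countable directed graph. A *Toeplitz–Cuntz–Krieger (TCK) family* $S=(S_v,S_e)$ on a Hilbert space $\mathcal H$ satisfies

- (P) the $S_v$ are pairwise orthogonal projections with sum $I$;
- (IS) $S_e^*S_e=S_{s(e)}$ for $e\in E$;
- (TCK) $\sum_{r(e)=v}S_eS_e^*\le S_v$ for $v\in V$.

Hilbert spaces are separable, except in Remark 8.4. We write $\mathcal H_v=S_v\mathcal H$, and $S_\mu=S_{e_n}\cdots S_{e_1}$ for a path $\mu=e_n\cdots e_1$. Vertices count as paths of length zero. The *free semigroupoid algebra* $\mathfrak S$ is the WOT-closed span of the $S_\mu$. A non-zero vector $x$ is *wandering* if the vectors $S_\mu x$ are pairwise orthogonal.

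**Theorem 1.1** (Davidson, Dor-On and Li [DDL, Theorem 6.15]). *Let $\mathfrak M=W^*(S)$. There is a projection $P\in\mathfrak S$, commuting with every $S_v$, such that*
$$\mathfrak S=\begin{bmatrix}P\mathfrak MP&0\\ P^\perp\mathfrak MP&\mathfrak SP^\perp\end{bmatrix}.$$
*The invariant subspace $P^\perp\mathcal H$ is the closed span of the wandering vectors. If $P\ne I$, then $\mathfrak SP^\perp$ is isomorphic to the left regular algebra of an induced subgraph of $G$.*

This identifies the corner as an abstract algebra. Spatially, it shows that the corner is spanned by copies of left regular families, but not how these copies fit together. We describe this using the following notion.

**Definition 1.2.** A TCK family is *triangular* if it has an orthonormal basis $(b_n)$, indexed by an interval of $\mathbb Z$, such that each $b_n$ lies in some $\mathcal H_v$ and
$$\langle S_eb_m,b_n\rangle=0\qquad\text{for all }e\in E\text{ and }n\le m.$$
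It is triangular *with finite rows and columns* if, in addition, the matrix of each $S_e$ has finitely many non-zero entries in every row and every column.

In a triangular family each $b_n$ is wandering. Moreover, the tails $\overline{\operatorname{span}}\{b_n:n\ge -k\}$ form an increasing chain of left regular invariant subspaces with dense union.

One other kind of family is needed. A cycle at $v$ is *irreducible* if it has positive length and meets $v$ only at its ends. Let $d(v)$ be the number of these. The graph satisfies *Condition (K)* of [KPRR] if $d(v)\ne1$ for all $v$. This holds for acyclic graphs and for all transitive graphs other than cycles.

Let $N_v$ be the set of paths with source $v$ that never return to $v$, including $v$ itself. Suppose that $d(v)=1$, and let $\gamma_v$ be the irreducible cycle. A unitary $U$ on $\mathcal K$ then induces a TCK family $\operatorname{Ind}_v(U)$ on $\ell^2(N_v)\otimes\mathcal K$. The vector $\xi_\nu\otimes x$ sits at the vertex $r(\nu)$, and for $s(e)=r(\nu)$,
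$$S_e(\xi_\nu\otimes x)=\begin{cases}\xi_{e\nu}\otimes x&\text{if }e\nu\in N_v,\\ \xi_v\otimes Ux&\text{if }e\nu=\gamma_v.\end{cases}$$
Fix a set $V_1$ containing one vertex with $d(v)=1$ from each strongly connected component that has such a vertex. Our main result is the following.

**Theorem 7.4** (Structure theorem). *Let $S$ be a TCK family for a countable graph $G$, with structure projection $P$.*

1. *$P^\perp\mathcal H$ has an orthonormal basis of wandering vectors.*
2. *There is a unitary equivalence*
$$S|_{P^\perp\mathcal H}\cong T\oplus\bigoplus_{v\in V_1}\operatorname{Ind}_v(U_v),$$
*where $T$ is triangular with finite rows and columns, and the $U_v$ are absolutely continuous unitaries. Summands may be zero.*
3. *If $G$ satisfies Condition (K), then $S|_{P^\perp\mathcal H}$ is itself triangular with finite rows and columns. In this case $P^\perp\mathcal H$ is the largest invariant subspace on which $S$ is triangular.*

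To our knowledge, each part is new even for free semigroup algebras. The closest earlier spatial result is the decomposition of *atomic* families into left regular, inductive and cycle types in [DP] and [DDL, Section 11]. Theorem 7.4 gives a comparable description of every analytic family, since $\operatorname{Ind}_v(U)$ is a direct integral of families of cycle type.

The main step is a model for representations of the Cuntz algebras.

**Theorem 4.4.** *For $2\le d\le\infty$, the absolutely continuous fully coisometric row isometries of length $d$ are exactly the inductive limits of finite multiples of the left regular row isometry along polynomial isometric intertwiners without constant term.*

The proof does not use Kennedy's theorem, and so gives another proof of it. It does follow Bercovici [Ber] and Kennedy in adding nearly orthogonal corrections, and the use of the words $1^k2$ comes from [K1, Section 4]. We also borrow from [DKP, DLP] the device of adjoining a small left regular component. The passage to the limit is an approximate intertwining in the manner of Elliott [Ell].

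Two natural strengthenings of Theorem 7.4 are false. Every graph without Condition (K) has an analytic family which is not an inductive limit of left regular families (Corollary 8.2). Also, one might hope that an analytic Cuntz family is a bilateral block shift, or at least has a banded triangular form. Theorem 8.3 shows that no prescribed growth of the bandwidth suffices.

Section 2 fixes notation, and Section 3 collects facts about intertwiners. In Section 4 we treat a single vertex. In Section 5 we pass from inductive limits to triangular bases. Section 6 constructs bases of wandering vectors for one isometry. The structure theorem is proved in Section 7, and Section 8 contains the counterexamples.

## 2. Preliminaries

The TCK relations give
$$S_\nu^*S_\mu=S_\lambda\ \text{ if }\mu=\nu\lambda,\qquad S_\nu^*S_\mu=S_\lambda^*\ \text{ if }\nu=\mu\lambda,\qquad S_\nu^*S_\mu=0\ \text{ otherwise.}\tag{2.1}$$

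We call a closed subspace $\mathcal W$ *wandering* if it is invariant under every $S_v$ and the spaces $S_\mu\mathcal W$ are pairwise orthogonal. Their algebraic span is denoted by $\operatorname{Pol}(\mathcal W)$, and its closure by $\mathfrak S[\mathcal W]$. Invariant subspaces of the form $\mathfrak S[\mathcal W]$ are called *left regular*.

We use the Wold decomposition [DDL, Theorem 4.2 and Proposition 4.4] in the following form. If $\mathcal N$ is invariant, then $\mathcal W=\mathcal N\ominus\bigoplus_eS_e\mathcal N$ is wandering, and
$$\mathcal N=\mathfrak S[\mathcal W]\oplus\mathcal M,\qquad \mathcal M=\bigcap_k\bigoplus_{|\mu|=k}S_\mu\mathcal N,\qquad \mathcal M=\bigoplus_eS_e\mathcal M.$$
An invariant subspace satisfying the last equation is *fully coisometric*. By (2.1), such a subspace reduces $S$. The family $S$ is called fully coisometric if $\mathcal H$ is.

A *row isometry* is a family of isometries with orthogonal ranges, that is, a TCK family for a graph with one vertex. The operators $S_\gamma|_{\mathcal H_v}$, with $\gamma$ irreducible at $v$, form a row isometry $S^v$ of length $d(v)$. By (2.1), a subspace of $\mathcal H_v$ is wandering for $S$ if and only if it is wandering for $S^v$.

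A vector $x\in\mathcal H_v$ is *bounded* if $\xi_\mu\mapsto S_\mu x$ extends to a bounded operator $X_x$ on $\ell^2(\{\mu:s(\mu)=v\})$. We call $S$ *absolutely continuous* if the bounded vectors are dense in every $\mathcal H_v$. This agrees with the usual notion, because the absolutely continuous vectors form a closed subspace equal to the union of the ranges of the intertwiners from the left regular family [DDL, Theorem 7.5].

Absolute continuity passes to direct sums, to direct summands and to each $S^v$. If $x$ is wandering, then each $S_\mu x$ is wandering or zero. Hence a family spanned by wandering vectors is absolutely continuous.

## 3. Intertwiners

In this section and the next, $S=(S_j)$ is a row isometry of length $2\le d\le\infty$. Let $\mathcal F$ be the Fock space on $d$ letters, with vacuum vector $\xi$ and left creation operators $L_j$. The direct sum $\mathcal F^m$ of finitely many copies has vacuum vectors $\xi_1,\dots,\xi_m$, and an orthonormal basis $L_\alpha\xi_i$, where $\alpha$ runs over words. A *polynomial* is a finite linear combination of these basis vectors. Let $Q_n$ be the projection onto the span of those with $|\alpha|\ge n$, and put $\Pi=I-Q_1$.

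An *intertwiner* is a bounded operator $X:\mathcal F^m\to\mathcal H$ with $XL_j=S_jX$ for all $j$. The vectors $X\xi_i$ may be any $m$ bounded vectors. An intertwiner $Y:\mathcal F^m\to\mathcal F^n$ is *polynomial* if every $Y\xi_i$ is a polynomial. It is *without constant term* if every $\Pi Y\xi_i=0$.

A bounded sequence of intertwiners converges strongly, or weakly, as soon as it does so on the vacuum vectors. For contractive intertwiners $Z_n$ we also have
$$\|Z_n\xi_i\|\to1\ \text{ for all }i\quad\Longrightarrow\quad\|Z_n\zeta\|\to\|\zeta\|\ \text{ for all }\zeta,\tag{3.1}$$
because $(I-Z_n^*Z_n)^{1/2}$ then tends to zero on every basis vector.

An operator $T:\mathcal F^m\to\mathcal F^n$ is *Toeplitz* if $L_j^*TL_k=\delta_{jk}T$. For example, $X^*Y$ is Toeplitz when $X$ and $Y$ are intertwiners. The next lemma is known. Parts (1) and (2) are forms of Popescu's factorization theorems [P1, P2]; see also [DLP, Section 2].

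**Lemma 3.1.** *Let $X:\mathcal F^m\to\mathcal H$ be an intertwiner.*

1. *If $X$ is bounded below, then $X=UD$, where $U$ is an isometric intertwiner and $D$ is an invertible intertwiner of $\mathcal F^m$.*
2. *If $\|X\|<1$, then $I-X^*X=Y^*Y$ for an intertwiner $Y$ of $\mathcal F^m$. If $X$ is a polynomial intertwiner into some $\mathcal F^n$, then $Y$ can be taken to be polynomial.*
3. *Every intertwiner $Y:\mathcal F^m\to\mathcal F^n$ is a $*$-strong limit of polynomial intertwiners of norm at most $\|Y\|$. If $Y$ has no constant term, they can be chosen without constant term.*
4. *If $T$ is Toeplitz, then $\|TL_\alpha\xi_i\|^2\le\|T\xi_i\|^2+\sum_j\|T^*\xi_j\|^2$.*

*Proof.* (1) Let $\mathcal N=\operatorname{Ran}X$. Then $X$ carries $Q_k\mathcal F^m$ onto $\bigoplus_{|\alpha|=k}S_\alpha\mathcal N$. These spaces have zero intersection, and the one with $k=1$ has codimension $m$ in $\mathcal N$. The Wold decomposition gives an isometric intertwiner $U$ of $\mathcal F^m$ onto $\mathcal N$. Put $D=U^*X$.

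(2) The $L_j$ form a row isometry for the equivalent inner product $\langle(I-X^*X)\,\cdot\,,\cdot\,\rangle$. Applying (1) to the identity map into this space gives an invertible $Y$. We have
$$Y\xi_i=(Y^{-1})^*(\xi_i-X^*X\xi_i).$$
The adjoint of an intertwiner between Fock spaces preserves polynomials, since a word has only finitely many prefixes. So $Y$ is polynomial if $X$ is.

(3) Conjugate $Y$ by the gauge unitaries $L_\alpha\xi_i\mapsto\lambda^{|\alpha|}L_\alpha\xi_i$, $\lambda\in\mathbb T$, and average against the Fejér kernels. The averages have norm at most $\|Y\|$ and converge $*$-strongly to $Y$. Each is a finite sum of homogeneous intertwiners. Homogeneous vectors are wandering, so a homogeneous intertwiner $Y'$ satisfies $\|Y'\|^2\le\sum_i\|Y'\xi_i\|^2$. It is therefore a norm limit of polynomial intertwiners of the same degree. Rescaling completes the proof.

(4) The coefficient $\langle TL_\alpha\xi_i,L_\beta\xi_j\rangle$ equals $\langle T\xi_i,L_{\beta'}\xi_j\rangle$ if $\beta=\alpha\beta'$. It equals $\langle L_{\alpha'}\xi_i,T^*\xi_j\rangle$ if $\alpha=\beta\alpha'$, and it vanishes otherwise. Sum the squares. ∎

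The following lemma allows us to work with intertwiners whose norms are not controlled.

**Lemma 3.2.** *Let $Z_n:\mathcal F^m\to\mathcal H$ be intertwiners with $\|Z_n^*Z_n\xi_i-\xi_i\|\to0$ for all $i$. Then there are contractive intertwiners $Z_n'$ with $\|Z_n'\xi_i-Z_n\xi_i\|\to0$ for all $i$.*

*Proof.* We suppress the index $n$. Put $T=Z^*Z-I$, and define $A$ on polynomials by
$$AL_\alpha\xi_i=L_\alpha(I-\tfrac12\Pi)T\xi_i.$$
Then $A\xi_i\to0$. The coefficients computed in Lemma 3.1(4) show that $\langle T\zeta,\eta\rangle=\langle A\zeta,\eta\rangle+\langle\zeta,A\eta\rangle$ for polynomials $\zeta,\eta$. Hence
$$\|Z\zeta\|^2=\|\zeta\|^2+2\operatorname{Re}\langle A\zeta,\zeta\rangle\le\|(I+A)\zeta\|^2 .$$
Let $\mathcal M\subseteq\mathcal F^m$ be the closure of the range of $I+A$. It is invariant, and $(I+A)\zeta\mapsto Z\zeta$ extends to a contraction $C:\mathcal M\to\mathcal H$ with $CL_j=S_jC$.

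Since $\xi_i\perp L_j\mathcal M$, the vector $P_{\mathcal M}\xi_i$ lies in the wandering subspace $\mathcal M\ominus\bigoplus_jL_j\mathcal M$. Also $\|P_{\mathcal M}\xi_i-\xi_i\|\le\|A\xi_i\|\to0$. For large $n$, the Gram–Schmidt process therefore gives orthonormal vectors $\eta_1,\dots,\eta_m$ in this wandering subspace with $\eta_i\to\xi_i$.

Let $U$ be the isometric intertwiner with $U\xi_i=\eta_i$, and put $Z'=CU$. Then
$$\|Z'\xi_i-Z\xi_i\|\le\|\eta_i-(I+A)\xi_i\|\to0.\qquad∎$$

## 4. Single vertex algebras

In the next three results, $S$ is absolutely continuous and fully coisometric, and $\mathcal H\neq0$. We first find approximate copies of $\mathcal F$ which are nearly orthogonal to a given intertwiner.

**Lemma 4.1.** *Let $X:\mathcal F^m\to\mathcal H$ be an intertwiner. There are intertwiners $W_n:\mathcal F\to\mathcal H$ such that, for every polynomial $\zeta$ and every $i$,*
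$$\|X^*W_n\zeta\|\to0,\quad \|W_n^*X\xi_i\|\to0,\quad \|W_n^*W_n\zeta-\zeta\|\to0,\quad W_n\zeta\to0\text{ weakly}.$$

*Proof.* Let $x_i=X\xi_i$. The isometries $S_1^lS_2$, $l\ge0$, have orthogonal ranges. So
$$\langle Ky,y\rangle=\sum_{i=1}^m\sum_{l\ge0}|\langle S_1^lS_2y,x_i\rangle|^2$$
defines a positive operator $K$ with trace at most $\sum_i\|x_i\|^2$.

We claim that $XX^*+K$ is not bounded below. The map $\Phi(A)=\sum_jS_jAS_j^*$ is positive and unital, and $\Phi^n(XX^*)=XQ_nX^*\to0$ weakly. For a bounded vector $x$ we have $xx^*\le X_xX_x^*$, so $\Phi^n(xx^*)\to0$ weakly as well. These rank one operators span a norm dense subspace of the compact operators. Hence $\Phi^n(XX^*+K)\to0$ weakly. As $\Phi^n(I)=I$, the claim follows.

Given $\varepsilon>0$, choose a bounded unit vector $y$ with $\langle(XX^*+K)y,y\rangle<\varepsilon$. For $k\ge1$, let $\omega$ be the word $1^k2$. The unit vector $w=S_\omega y$ is bounded, and we put $W=X_w$. In the sum $\|X^*w\|^2=\sum_{i,\alpha}|\langle S_\omega y,S_\alpha x_i\rangle|^2$, only the words $\alpha=\omega\alpha'$ and the words $\alpha=1^j$ with $j\le k$ contribute. Therefore
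$$\|X^*w\|^2\le\|X^*y\|^2+\langle Ky,y\rangle<\varepsilon$$
for every $k$. For $h\in\mathcal H$,
$$\|W^*h\|^2=\sum_\alpha|\langle h,S_{\alpha\omega}y\rangle|^2\le\|Q_kX_y^*h\|^2\longrightarrow0\qquad(k\to\infty).$$

Now let $\alpha$ be non-empty. Then $\langle w,S_\alpha w\rangle$ vanishes unless $\alpha\omega=\omega\alpha'$, in which case it equals $\langle y,S_{\alpha'}y\rangle$. Comparing the letters in position $k+1$ shows that $|\alpha'|=|\alpha|>k$. Since $\alpha'$ determines $\alpha$,
$$\|W^*W\xi-\xi\|\le\|Q_kX_y^*y\|\longrightarrow0\qquad(k\to\infty).$$

Take $\varepsilon=1/n$, and then take $k$ large. We obtain $W_n$ such that $X^*W_n\xi\to0$ and $W_n^*W_n\xi\to\xi$, and such that $W_n^*h\to0$ for all $h$ in a countable dense set containing the $x_i$. The unit vectors $W_n\xi$ then tend weakly to zero, and hence so does $W_n\zeta$. The remaining assertions follow from Lemma 3.1(4), applied to $X^*W_n$ and to $W_n^*W_n-I$. ∎

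The next result is an analogue of Carathéodory's approximation by inner functions.

**Proposition 4.2.** *For every contractive intertwiner $X:\mathcal F^m\to\mathcal H$, there are contractive intertwiners $Z_n$ such that, for all $\zeta\in\mathcal F^m$,*
$$\|Z_n\zeta\|\to\|\zeta\|\qquad\text{and}\qquad\|Z_n\zeta-X\zeta\|^2\to\|\zeta\|^2-\|X\zeta\|^2 .$$

*Proof.* Fix $0<\rho<1$ and $\varepsilon>0$. The formula $\xi_i\mapsto L_2L_1^i\xi$ defines an isometric intertwiner of $\mathcal F^m$ into $\mathcal F$. So by Lemma 3.1(2) and (3), there is a polynomial intertwiner $Y:\mathcal F^m\to\mathcal F$ with
$$\|(\rho^2X^*X+Y^*Y)\xi_i-\xi_i\|<\varepsilon\qquad\text{for all }i.$$
With $W_n$ as in Lemma 4.1, put $Z_n=\rho X+W_nY$. Then $Z_n\xi_i\to\rho X\xi_i$ weakly, and $Z_n^*Z_n\xi_i\to(\rho^2X^*X+Y^*Y)\xi_i$ in norm.

Letting $\rho\to1$ and $\varepsilon\to0$, we select a diagonal sequence with $Z_n\xi_i\to X\xi_i$ weakly and $Z_n^*Z_n\xi_i\to\xi_i$ in norm. In particular $\|Z_n\xi_i\|\to1$. By Lemma 3.2 we may replace the $Z_n$ by contractions, retaining this limit and the weak convergence. Then $Z_n\to X$ weakly, and (3.1) gives the first assertion. The second follows by expanding the square. ∎

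**Lemma 4.3.** *Let $X:\mathcal F^m\to\mathcal H$ be a contractive intertwiner, let $h$ be a bounded vector, and let $\varepsilon>0$. Then for some $n$ there are a polynomial isometric intertwiner $\Theta:\mathcal F^m\to\mathcal F^n$ without constant term, a contractive intertwiner $X':\mathcal F^n\to\mathcal H$, and $\eta\in\mathcal F^n$, such that*
$$\|X'\Theta\xi_i-X\xi_i\|<\varepsilon\ \text{ for all }i,\qquad X'\eta=h,\qquad\|\eta\|^2<\|h\|^2+\varepsilon .$$

*Proof.* Choose $\delta>0$ with $6\delta\sqrt m<\varepsilon$ and $\delta^2<\varepsilon$. Since $X\xi_i=\sum_jS_jS_j^*X\xi_i$, there are a finite $N\le d$ and bounded vectors $x_{ij}$ with
$$\Big\|X\xi_i-\sum_{j\le N}S_jx_{ij}\Big\|<\delta .$$
Enlarge $\mathcal F^m$ to $\mathcal F^l$ by adding vacuum vectors $\xi_{ij}$ and $\xi_0$. Extend $X$ to an intertwiner $B$ by setting $B\xi_{ij}=x_{ij}$ and $B\xi_0=h$.

Choose $t>0$ with $t\sqrt{N+1}<\delta$. The intertwiner $\zeta\mapsto B\zeta\oplus t\zeta$ into $\mathcal H\oplus\mathcal F^l$ is bounded below. Factor it as $UD$ by Lemma 3.1(1), and put $X''=P_{\mathcal H}U$. Then $X''$ is a contractive intertwiner, and
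$$X''D=B,\qquad\|D\zeta\|^2=\|B\zeta\|^2+t^2\|\zeta\|^2 .$$
The restriction $D_0=D|_{\mathcal F^m}$ has norm less than $1+\delta$. Its constant term is small, because for $1\le i\le m$,
$$\|\Pi D\xi_i\|\le\Big\|D\Big(\xi_i-\sum_{j\le N}L_j\xi_{ij}\Big)\Big\|<2\delta .$$
So the intertwiner $C$ on $\mathcal F^m$ with $C\xi_i=\Pi D\xi_i$ has norm at most $2\delta\sqrt m$. Thus $(D_0-C)/(1+3\delta\sqrt m)$ is a strict contraction without constant term, at distance at most $5\delta\sqrt m$ from $D_0$.

By Lemma 3.1(3), there is a polynomial intertwiner $p$ without constant term such that $\|p\|<1$ and $\|p\xi_i-D_0\xi_i\|<\varepsilon$. By Lemma 3.1(2), there is a polynomial intertwiner $q$ of $\mathcal F^m$ with $p^*p+q^*q=I$. After following $q$ by the isometric intertwiner $\xi_i\mapsto L_1\xi_i$, we may assume that $q$ has no constant term. With $\mathcal F^n=\mathcal F^l\oplus\mathcal F^m$, take
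$$\Theta=\begin{bmatrix}p\\q\end{bmatrix},\qquad X'=\begin{bmatrix}X''&0\end{bmatrix},\qquad\eta=D\xi_0\oplus0.\qquad∎$$

**Theorem 4.4.** *Let $S$ be a row isometry of length $2\le d\le\infty$ on $\mathcal H\ne0$. The following are equivalent.*

1. *$S$ is absolutely continuous and fully coisometric.*
2. *There are isometric intertwiners $J_k:\mathcal F^{m_k}\to\mathcal H$, and polynomial isometric intertwiners $\Theta_k:\mathcal F^{m_k}\to\mathcal F^{m_{k+1}}$ without constant term, such that $J_k=J_{k+1}\Theta_k$ and $\bigcup_k\operatorname{Ran}J_k$ is dense.*

*Proof.* If (2) holds, then $\mathcal H$ is spanned by the wandering vectors $S_\alpha J_k\xi_i$. Each of these lies in $\bigoplus_jS_j\mathcal H$, since $\Theta_k$ has no constant term. This gives (1).

Assume (1), and let $(h_k)_{k\ge1}$ be a dense sequence of bounded vectors. We construct the $\Theta_k$ together with contractive intertwiners $X_k:\mathcal F^{m_k}\to\mathcal H$ and finite sets $\mathcal E_k\subseteq\mathcal F^{m_k}$. Each $\mathcal E_k$ will contain the vacuum vectors, we will have $\Theta_k\mathcal E_k\subseteq\mathcal E_{k+1}$, and

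- (a) $\|\zeta\|^2-\|X_k\zeta\|^2<4^{-k}$ for $\zeta\in\mathcal E_k$;
- (b) $\|X_{k+1}\Theta_k\zeta-X_k\zeta\|<2^{-k}$ for $\zeta\in\mathcal E_k$;
- (c) for $k\ge1$, some $\eta_k\in\mathcal E_k$ satisfies $\|X_k\eta_k-h_k\|<2^{-k}$.

Begin with $m_0=1$, $\mathcal E_0=\{\xi\}$ and any non-zero contractive intertwiner $X_0$.

Given $X_k$ and $\mathcal E_k$, apply Lemma 4.3 to $X_k$ and $h_{k+1}$. As $\varepsilon\to0$, the resulting contractions $X'\Theta$ converge strongly to $X_k$. By (a), we can therefore fix $\varepsilon<4^{-k-1}$ so that
$$\big(\|\zeta\|^2-\|X'\Theta\zeta\|^2\big)^{1/2}+\|X'\Theta\zeta-X_k\zeta\|<2^{-k}\qquad(\zeta\in\mathcal E_k).$$
Put $\Theta_k=\Theta$ and $\eta_{k+1}=\eta$. Let $\mathcal E_{k+1}$ consist of $\Theta\mathcal E_k$, the vector $\eta$ and the new vacuum vectors.

Apply Proposition 4.2 to $X'$, and let $X_{k+1}=Z_n$ for large $n$. The first limit in that proposition gives (a). The second, applied to $\Theta\zeta$ and to $\eta$, gives (b) and (c).

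By (b), the strong limit
$$J_k=\lim_lX_l\Theta_{l-1}\cdots\Theta_k$$
exists, and $J_k=J_{k+1}\Theta_k$. By (a) and (3.1), each $J_k$ is isometric. By (b) and (c), $\|J_k\eta_k-h_k\|\le3\cdot2^{-k}$. So the ranges have dense union. ∎

## 5. Triangular families

We return to an arbitrary countable graph.

**Definition 5.1.** A *core* for $S$ is a dense linear subspace $\mathcal D$, invariant under all $S_\mu$ and $S_\mu^*$, such that every finite subset of $\mathcal D$ lies in $\operatorname{Pol}(\mathcal W)$ for some finite dimensional wandering subspace $\mathcal W\subseteq\mathcal D$.

The algebraic direct sum of cores is a core for the direct sum of the families.

**Proposition 5.2.** *A family with a core is triangular with finite rows and columns.*

*Proof.* By a *block* we mean a space $\mathcal M=\bigoplus_{\mu\in\Omega}S_\mu\mathcal W$. Here $\mathcal W\subseteq\mathcal D$ is finite dimensional and wandering, and $\Omega$ is a finite set of paths such that $\lambda\mu\in\Omega$ implies $\mu\in\Omega$.

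A block reduces every $S_v$. It is the orthogonal difference of the invariant subspaces $\mathfrak S[\mathcal W]$ and $\bigoplus_{\mu\notin\Omega}S_\mu\mathcal W$. So it is semi-invariant in the sense of Sarason [Sar], and compression to it is multiplicative on $\mathfrak S$. The compression of $S_\mu$ is zero when $\mu$ is long enough.

Every finite subset of $\mathcal D$ lies in a block. Choose a dense sequence $(x_k)$ in $\mathcal D$ and finite sets $E_k$ increasing to $E$. Starting from $\mathcal M_0=0$, choose blocks with
$$\mathcal M_{k+1}\supseteq\mathcal M_k+\mathbb Cx_k+\sum_{e\in E_k}(S_e\mathcal M_k+S_e^*\mathcal M_k).$$

Suppose that $\mathcal M=\mathcal M_k$ has an ordered orthonormal basis satisfying the conditions of Definition 1.2. We extend it to $\mathcal M_{k+1}$ by adding vectors only at the two ends. Let $A_\mu$ be the compression of $S_\mu$ to $\mathcal M_{k+1}$, and put
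$$\mathcal L=\sum_\mu A_\mu\mathcal M,\qquad\mathcal M_+=\mathcal L\ominus\mathcal M,\qquad\mathcal M_-=\mathcal M_{k+1}\ominus\mathcal L .$$
The space $\mathcal L$ is invariant under the $A_\mu$. So is $\mathcal M_+$, since multiplicativity of the two compressions gives
$$P_{\mathcal M}A_\lambda(I-P_{\mathcal M})A_\mu P_{\mathcal M}=0 .$$
Thus the $A_\mu$ are block lower triangular on $\mathcal M_-\oplus\mathcal M\oplus\mathcal M_+$.

Let $A_\mu^\pm$ be the compressions to $\mathcal M_\pm$. The spaces $\sum_{|\mu|\ge j}A_\mu^\pm\mathcal M_\pm$ reduce every $S_v$ and decrease from $\mathcal M_\pm$ to zero. Each $A_e^\pm$ maps the $j$-th of these spaces into the next. List orthonormal bases of the successive differences, choosing each vector in some $\mathcal H_v$. Place the list for $\mathcal M_-$ before the basis of $\mathcal M$, and the list for $\mathcal M_+$ after it. This is the required extension.

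The union of these bases is indexed by an interval of $\mathbb Z$ and is a triangular basis of $\mathcal H$. Its algebraic span $\bigcup_k\mathcal M_k$ is invariant under each $S_e$ and $S_e^*$. So the columns and rows are finite. ∎

**Proposition 5.3.** *If $(b_n)$ is a triangular basis, then every $b_n$ is wandering, and every $\mathcal N_k=\overline{\operatorname{span}}\{b_n:n\ge k\}$ is a left regular invariant subspace.*

*Proof.* We have $S_\mu\mathcal N_k\subseteq\mathcal N_{k+|\mu|}$. Hence $\langle S_\mu b_n,b_n\rangle=0$ for $|\mu|\ge1$, and $b_n$ is wandering by (2.1). The same inclusion shows that the fully coisometric part of $\mathcal N_k$ is zero. ∎

## 6. Cycle algebras

A single isometry may be spanned by wandering vectors without being triangular. We show that it still has an orthonormal basis of them. The span of the wandering vectors of an isometry is studied in [BKS] and [DDL, Section 5].

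Let $T$ be an isometry on $\mathcal K\ne0$ whose wandering vectors span $\mathcal K$. Its minimal unitary extension is absolutely continuous. If $T$ is not unitary, it has a unilateral shift as a summand. If it is unitary, a wandering vector generates a bilateral shift summand. So we may assume that $T$ is multiplication by $z$ on $\mathcal K_1\oplus\mathcal K_2$, where $\mathcal K_1$ is $H^2$ or $L^2(\mathbb T)$, and $\mathcal K_2$ is an invariant subspace of $L^2(\mathbb T,\ell^2)$.

The unit wandering vectors are those with $\|x(z)\|=1$ almost everywhere. Write $\|x\|_\infty$ for the essential supremum of $\|x(z)\|$. The vectors for which it is finite are dense.

**Lemma 6.1.** *Let $x,y_1,\dots,y_r\in\mathcal K$ with $\|x\|_\infty<1$. There is a unit wandering vector $w$ with $\langle w,y_j\rangle=\langle x,y_j\rangle$ for all $j$.*

*Proof.* Write $x=\varphi f\oplus g$, where $\varphi$ is the outer function with $|\varphi|^2=1-\|g(\cdot)\|^2$. It is invertible in $H^\infty$, and $f\in\mathcal K_1$ satisfies $\|f\|_\infty<1$. Define
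$$\Lambda:\mathcal K_1\to\mathbb C^r,\qquad\Lambda u=(\langle\varphi u\oplus0,y_j\rangle)_j .$$
It suffices to find a unimodular $\theta\in\mathcal K_1$ with $\Lambda\theta=\Lambda f$, for then we take $w=\varphi\theta\oplus g$.

The trigonometric polynomials in $\mathcal K_1$ are dense. So $\Lambda$ has a linear right inverse $\sigma$ on $\operatorname{Ran}\Lambda$ whose values are such polynomials. If $f_n$ is a Fejér mean of $f$ of high order, then $p=f_n+\sigma\Lambda(f-f_n)$ satisfies $\Lambda p=\Lambda f$ and $\|p\|_\infty<1$.

Choose a closed ball $B$ about $0$ in $\operatorname{Ran}\Lambda$ such that $p_a=p+\sigma a$ has $\|p_a\|_\infty<1$ for all $a\in B$. The degrees of the $p_a$ have a common bound $N$. For $n>2N$, put
$$\theta_{n,a}=\frac{p_a+z^n}{1+z^n\overline{p_a}}=p_a+\frac{z^n(1-|p_a|^2)}{1+z^n\overline{p_a}} .$$
This function is unimodular. The last term lies in $z^{n-2N}H^2$ and has norm at most $2$. So $\theta_{n,a}\in\mathcal K_1$, and $\Lambda(p_a-\theta_{n,a})\to0$ uniformly on $B$.

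For large $n$, Brouwer's theorem gives $a\in B$ with $a=\Lambda(p_a-\theta_{n,a})$. Since $\Lambda p_a=\Lambda f+a$, we obtain $\Lambda\theta_{n,a}=\Lambda f$. ∎

We now choose the basis one vector at a time, as is done for prescribed diagonals in [MT].

**Proposition 6.2.** *$\mathcal K$ has an orthonormal basis of wandering vectors for $T$.*

*Proof.* Let $\mathcal E$ be a finite orthonormal set of wandering vectors. Let $x_0\perp\mathcal E$ be a unit vector with $\|x_0\|_\infty<\infty$. Choose $n>\|x_0\|_\infty^2$, and put $t=1/(2\sqrt n)$.

For $j=1,\dots,n$, use Lemma 6.1 to choose a unit wandering vector $w_j$ which has the same inner products as $tx_{j-1}$ with the vectors of $\mathcal E\cup\{w_1,\dots,w_{j-1},x_{j-1}\}$. Then put
$$x_j=x_{j-1}-\langle x_{j-1},w_j\rangle w_j=x_{j-1}-t\|x_{j-1}\|^2w_j .$$
The lemma applies at every step, because $\|tx_j\|_\infty\le t\|x_0\|_\infty+jt^2<3/4$.

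By induction, $\mathcal E\cup\{w_1,\dots,w_j\}$ is orthonormal and $x_j$ is orthogonal to it. Moreover $\|x_j\|^2=\|x_{j-1}\|^2-t^2\|x_{j-1}\|^4$. Hence $\|x_n\|^2\le1-\frac14\|x_n\|^4$, and so $\|x_n\|^2<9/10$.

Now let $\|y\|_\infty<\infty$ and $y\notin\operatorname{span}\mathcal E$. Apply the above to the normalized component of $y$ orthogonal to $\mathcal E$. This enlarges $\mathcal E$ and multiplies $\operatorname{dist}(y,\operatorname{span}\mathcal E)^2$ by at most $9/10$. Do this infinitely often for each member of a dense sequence of such $y$. ∎

## 7. The structure theorem

The projections $S_\mu S_\mu^*$ generate an abelian von Neumann algebra $\mathfrak C$, and $S_e\mathfrak CS_e^*\subseteq\mathfrak C$. Let $R_{v,n}\in\mathfrak C$ be the supremum of the $S_\mu S_\mu^*$ over paths with source $v$ that return to $v$ at least $n$ times. These projections decrease to a projection $R_v$, which is zero if $d(v)=0$.

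**Lemma 7.1.** *Each $R_v\mathcal H$ reduces $S$.*

1. *If $d(v)=1$, then $S|_{R_v\mathcal H}\cong\operatorname{Ind}_v(U_v)$, where $U_v$ is the unitary part of $S_{\gamma_v}|_{\mathcal H_v}$.*
2. *If $d(u)=d(v)=1$, then $R_u=R_v$ when $u$ and $v$ lie in the same strongly connected component, and $R_uR_v=0$ otherwise.*
3. *If $d(v)\ge2$ and $S$ is absolutely continuous, then the restriction of $S$ to any reducing subspace $\mathcal K\subseteq R_v\mathcal H$ has a core.*

*Proof.* A path with source $v$ factors uniquely as $\nu\gamma_1\cdots\gamma_k$, with $\nu\in N_v$ and each $\gamma_i$ irreducible. By (2.1), the $S_\nu$ with $\nu\in N_v$ have orthogonal ranges. It follows that
$$R_v\mathcal H=\bigoplus_{\nu\in N_v}S_\nu\mathcal C_v,\tag{7.1}$$
where $\mathcal C_v\subseteq\mathcal H_v$ is the fully coisometric part for $S^v$. This subspace is invariant and fully coisometric for $S$, and so it reduces $S$. Part (1) follows from (7.1).

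(2) If $u$ and $v$ lie in the same component, then each lies on the irreducible cycle of the other. Hence $R_{v,n+1}\le R_{u,n}$ and $R_{u,n+1}\le R_{v,n}$, so $R_u=R_v$.

Otherwise we may assume that there is no path from $v$ to $u$. The reducing subspace $R_v\mathcal H$ is then orthogonal to $\mathcal H_u$, and hence to $R_u\mathcal H$.

(3) We may assume that $\mathcal K\ne0$. Projecting (7.1) onto $\mathcal K$ gives $\mathcal K=\bigoplus_\nu S_\nu S_v\mathcal K$. The row isometry $S^v$ is fully coisometric and absolutely continuous on $S_v\mathcal K$. Apply Theorem 4.4 to it, and let $\mathcal W_k$ be the span of the vectors $J_k\xi_i$. These are finite dimensional wandering subspaces for $S$, and
$$\mathcal W_k\subseteq\operatorname{span}\{S_\lambda\mathcal W_{k+1}:|\lambda|\ge1\}.$$
So the spaces $\operatorname{Pol}(\mathcal W_k)$ increase, and $S_e^*\operatorname{Pol}(\mathcal W_k)\subseteq\operatorname{Pol}(\mathcal W_{k+1})$. Their union is dense in $\mathcal K$, and is therefore a core. ∎

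**Lemma 7.2.** *If $R_v=0$ for every $v$, then $S$ has a core.*

*Proof.* Let $F\subseteq V$ be finite, and let $\mathcal N_F$ be the closed span of the ranges of the $S_\mu$ with $s(\mu)\in F$. We first show that $\mathcal N_F$ is left regular.

Let $\mathcal M$ be its fully coisometric part. Since $\mathcal M$ reduces $S$ and lies in $\mathcal N_F$, it is spanned by the spaces $S_\mu\mathcal M$ with $s(\mu)\in F$. Since $\mathcal M=\bigoplus_eS_e\mathcal M$, we may also require that $|\mu|\ge1$. Iterate this description $n|F|+1$ times. Each of the resulting paths visits some vertex of $F$ at least $n+1$ times. Thus
$$P_{\mathcal M}\le I-\prod_{v\in F}(I-R_{v,n}).$$
The right side tends strongly to zero, so $\mathcal M=0$.

Choose finite sets $F_k$ increasing to $V$, and write $\mathcal N_{F_k}=\mathfrak S[\mathcal U_k]$ by the Wold decomposition. The projection $P_{k,\mu}$ onto $S_\mu\mathcal U_k$ lies in $\mathfrak C$. Put
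$$\mathcal D=\bigcup_j\bigcap_{k\ge j}\operatorname{Pol}(\mathcal U_k).$$
Each $\operatorname{Pol}(\mathcal U_k)$ is invariant under $\mathfrak C$ and under every $S_e$. If $s(e)\in F_k$, then $S_e^*\mathcal U_k=0$, so it is also invariant under $S_e^*$. Hence $\mathcal D$ is invariant under $\mathfrak C$ and under all $S_\mu$ and $S_\mu^*$.

To prove density, let $x\in\mathcal N_{F_j}$ and $\varepsilon>0$. For $k\ge j$, choose a finite sum $P_k$ of the projections $P_{k,\mu}$ with $\|x-P_kx\|<2^{-k}\varepsilon$. The $P_k$ commute, so $(\prod_{k\ge j}P_k)x$ lies in $\mathcal D$ and is within $2\varepsilon$ of $x$.

Finally, a finite subset of $\mathcal D$ lies in a single $\operatorname{Pol}(\mathcal U_k)$. Each of its members is a finite sum $x=\sum_\mu S_\mu x_\mu$, where
$$x_\mu=S_\mu^*P_{k,\mu}x\in\mathcal D\cap\mathcal U_k\cap\mathcal H_{s(\mu)} .$$
These coefficients span the required wandering subspace. ∎

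**Theorem 7.3.** *A TCK family $S$ is absolutely continuous if and only if*
$$S\cong T\oplus\bigoplus_{v\in V_1}\operatorname{Ind}_v(U_v),$$
*with $T$ triangular and each $U_v$ an absolutely continuous unitary. In this case one can take $U_v$ to be the unitary part of $S_{\gamma_v}|_{\mathcal H_v}$. Then $T$ has a core, and so is triangular with finite rows and columns.*

*Proof.* Let $S$ be absolutely continuous. By Lemma 7.1, the projection $R=\sum_{v\in V_1}R_v$ dominates every $R_u$ with $d(u)\le1$, and the restriction of $S$ to its range is $\bigoplus\operatorname{Ind}_v(U_v)$. The spectral measure of a bounded vector for $U_v$ has a bounded density. So $U_v$ is absolutely continuous.

List the vertices with $d(v)\ge2$ as $v_1,v_2,\dots$. The projections
$$R_{v_j}(I-R)\prod_{i<j}(I-R_{v_i})$$
are pairwise orthogonal and reduce $S$. By Lemma 7.1(3), there is a core on each of their ranges. On the remainder of $(I-R)\mathcal H$ all the $R_v$ vanish, and Lemma 7.2 provides a core. Hence $T=S|_{(I-R)\mathcal H}$ has a core, and Proposition 5.2 applies.

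Conversely, a triangular family is spanned by wandering vectors. An absolutely continuous unitary is a summand of a bilateral shift $U$ of infinite multiplicity, and $\operatorname{Ind}_v(U)$ is also spanned by wandering vectors. So every family of the stated form is absolutely continuous. ∎

**Theorem 7.4** (Structure theorem). *Let $S$ be a TCK family for a countable graph $G$, with structure projection $P$.*

1. *$P^\perp\mathcal H$ has an orthonormal basis of wandering vectors.*
2. *$S|_{P^\perp\mathcal H}\cong T\oplus\bigoplus_{v\in V_1}\operatorname{Ind}_v(U_v)$, where $T$ is triangular with finite rows and columns, and the $U_v$ are absolutely continuous unitaries.*
3. *If $G$ satisfies Condition (K), then $S|_{P^\perp\mathcal H}$ is triangular with finite rows and columns, and $P^\perp\mathcal H$ is the largest invariant subspace on which $S$ is triangular.*

*Proof.* By Theorem 1.1, $P^\perp\mathcal H$ is spanned by wandering vectors. So the restriction of $S$ to it is absolutely continuous, and Theorem 7.3 gives (2).

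Under Condition (K), the set $V_1$ is empty. An invariant subspace on which $S$ is triangular is spanned by wandering vectors, and so lies in $P^\perp\mathcal H$. This proves (3).

For (1), each $S_vP^\perp\mathcal H$ is spanned by wandering vectors for $S^v$, and it suffices to find an orthonormal basis of such vectors. If $d(v)=0$, any orthonormal basis will do. If $d(v)=1$, use Proposition 6.2. If $d(v)\ge2$, apply Theorem 7.3 to the graph with one vertex and $d(v)$ loops, and then use Proposition 5.3. ∎

## 8. Examples

We first examine the cycle summands. Multiplicity functions are defined almost everywhere on $\mathbb T$ and may take the values $0$ and $\infty$.

**Proposition 8.1.** *Let $S$ be absolutely continuous, with $U_v$ as in Lemma 7.1.*

1. *If every $U_v$ has constant multiplicity, then $S$ is triangular with finite rows and columns.*
2. *Suppose that $\mathcal H$ is the closure of an increasing union of left regular invariant subspaces $\mathcal N_k$. Then for each $v\in V_1$, the minimal unitary extension of $S_{\gamma_v}|_{\mathcal H_v}$ has constant multiplicity.*

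*Proof.* (1) Each $U_v$ is a direct sum of bilateral shifts of multiplicity one. If $U$ is such a shift, with basis $(U^kx)_{k\in\mathbb Z}$, then $\bigcup_k\operatorname{Pol}(\mathbb CU^{-k}x)$ is a core for $\operatorname{Ind}_v(U)$. So $S$ has a core by Theorem 7.3.

(2) The restriction of $S_{\gamma_v}$ to $S_v\mathcal N_k$ is a unilateral shift. So the unitary extension has constant multiplicity on the reducing subspace generated by $S_v\mathcal N_k$. These subspaces increase and have dense union. The full multiplicity function is therefore a supremum of constants. ∎

When all the spaces $\mathcal H_v\ominus S_{\gamma_v}\mathcal H_v$, $v\in V_1$, are finite dimensional, the two multiplicity conditions agree, and they characterize triangularity. For infinite defect we do not determine when a cycle summand can be absorbed into $T$. At the level of graphs the answer is exact.

**Corollary 8.2.** *For a countable graph $G$, the following are equivalent.*

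1. *$G$ satisfies Condition (K).*
2. *Every TCK family for $G$ with $P=0$ is triangular.*
3. *Every TCK family for $G$ with $P=0$ has an increasing sequence of left regular invariant subspaces with dense union.*

*Proof.* Theorem 7.4 and Proposition 5.3 give (1) ⇒ (2) ⇒ (3).

Suppose that $v\in V_1$. Let $A\subseteq\mathbb T$ be a half circle, and let $U$ be multiplication by $z$ on $L^2(\mathbb T)\oplus L^2(A)$. As in the proof of [DDL, Theorem 5.6], this space is spanned by the two bilateral shift subspaces $L^2(\mathbb T)\oplus0$ and $L^2(\mathbb T\setminus A)\oplus L^2(A)$. So $\operatorname{Ind}_v(U)$ is spanned by wandering vectors and has $P=0$. The multiplicity of $U$ is $1+\chi_A$, so (3) fails by Proposition 8.1(2). ∎

The rows in Theorem 7.4 are finite, but their lengths admit no universal bound. This remains so if the basis vectors are replaced by blocks of arbitrary dimension.

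**Theorem 8.3.** *Let $\kappa:\{0,1,\dots\}\to\{1,2,\dots\}$ be non-decreasing. There is a fully coisometric row isometry $(S_1,S_2)$ with $P=0$ for which no decomposition $\mathcal H=\bigoplus_{n\in\mathbb Z}\mathcal K_n$ satisfies*
$$S_j^*\mathcal K_n\subseteq\mathcal K_{n-\kappa(|n|)}\oplus\dots\oplus\mathcal K_{n-1}\qquad(n\in\mathbb Z,\ j=1,2).$$

*Proof.* Put $\psi(n)=n+\kappa(n)$, and write $\psi^t$ for its $t$-th iterate. Choose integers $\ell_1,\ell_2,\dots$ recursively so that
$$\ell_k>k+\psi^{t_k}(k),\qquad\text{where }t_k=1+\ell_1+\dots+\ell_{k-1}.$$
The formula $\Theta_k\xi=2^{-1/2}(L_1+L_2^{\ell_k})\xi$ defines an isometric intertwiner of $\mathcal F$. Let $S$ be the inductive limit along these maps. It is fully coisometric and spanned by wandering vectors.

Let $g_k$ be the vacuum vector at stage $k$. Then $g_k=A_kg_{k+1}$ for the isometry $A_k=2^{-1/2}(S_1+S_2^{\ell_k})$. With $B_k=A_1\cdots A_{k-1}$, we obtain
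$$(B_kS_1)^*g_1=(B_kS_2^{\ell_k})^*g_1=2^{-1/2}g_{k+1}.$$

Suppose that a decomposition exists. Choose $k\ge1$ and $h\in\bigoplus_{|n|\le k}\mathcal K_n$ with $\|h-g_1\|<1/4$. The words in $B_kS_1$ have length at most $t_k$, and those in $B_kS_2^{\ell_k}$ have length at least $\ell_k$. Hence
$$(B_kS_1)^*h\in\bigoplus_{|n|\le\psi^{t_k}(k)}\mathcal K_n,\qquad(B_kS_2^{\ell_k})^*h\in\bigoplus_{n\le k-\ell_k}\mathcal K_n .$$
These two subspaces are orthogonal by the choice of $\ell_k$. The vector $2^{-1/2}g_{k+1}$ is within $1/4$ of each of them, so its squared norm is less than $1/8$. This is a contradiction. ∎

**Remark 8.4.** Separability is needed in Theorem 7.4(1). Consider multiplication by $z$ on the direct sum of $H^2$ and uncountably many copies of $L^2(A)$, with $A$ a half circle. The wandering vectors span this space, because they span $H^2\oplus L^2(A)$ by [DDL, Theorem 5.6]. Each wandering vector has constant pointwise norm, and hence a non-zero component in $H^2$. By Bessel's inequality, an orthonormal set of such vectors is countable.

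## References

[Ber] H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998).

[BKS] Z. Burdak, M. Kosiek and M. Słociński, *On the unitary part of isometries in commuting, completely non doubly commuting pairs*, arXiv:1212.6544.

[DDL] K. R. Davidson, A. Dor-On and B. Li, *Structure of free semigroupoid algebras*, J. Funct. Anal. 277 (2019); arXiv:1709.06637.

[DKP] K. R. Davidson, E. Katsoulis and D. R. Pitts, *The structure of free semigroup algebras*, J. Reine Angew. Math. 533 (2001).

[DLP] K. R. Davidson, J. Li and D. R. Pitts, *Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras*, J. Funct. Anal. 224 (2005).

[DP] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999).

[DL] A. Dor-On and C. Linden, *All finite transitive graphs admit a self-adjoint free semigroupoid algebra*, arXiv:1811.11058.

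[Ell] G. A. Elliott, *On the classification of C\*-algebras of real rank zero*, J. Reine Angew. Math. 443 (1993).

[K1] M. Kennedy, *Wandering vectors and the reflexivity of free semigroup algebras*, J. Reine Angew. Math. 653 (2011).

[K2] M. Kennedy, *The structure of an isometric tuple*, Proc. London Math. Soc. 106 (2013).

[KPRR] A. Kumjian, D. Pask, I. Raeburn and J. Renault, *Graphs, groupoids, and Cuntz–Krieger algebras*, J. Funct. Anal. 144 (1997).

[MS] P. S. Muhly and B. Solel, *Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators*, Integral Equations Operator Theory 70 (2011).

[MT] V. Müller and Y. Tomilov, *Diagonals of operators and Blaschke's enigma*, Trans. Amer. Math. Soc. 372 (2019).

[P1] G. Popescu, *Multi-analytic operators and some factorization theorems*, Indiana Univ. Math. J. 38 (1989).

[P2] G. Popescu, *Multi-analytic operators on Fock spaces*, Math. Ann. 303 (1995).

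[Sar] D. Sarason, *On spectral sets having connected complement*, Acta Sci. Math. (Szeged) 26 (1965).
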